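\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\teta}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\eeta}{\boldsymbol{\eta}}
\newcommand{\Gc}{\Gamma_c}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\textup{(P)}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
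\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}
\numberwithin{equation}{section}

\title{\Large Thermal effects in adhesive contact: well-posedness and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the entropy balance system of Bonetti, Bonfanti and Rossi for a thermoviscoelastic body glued to a rigid support. They proved global existence under a coercivity condition on the graph $\ell$ relating temperature and entropy, and left uniqueness open. Suppose that a traction is prescribed on part of the boundary. If the heat exchange coefficient is positive, we prove existence, uniqueness and Lipschitz stability for every maximal monotone $\ell$. If the coefficient may vanish, we find the necessary and sufficient condition on $\ell$ for existence, and we prove well-posedness when, in addition, $\ell$ is locally strongly monotone. This covers $\ell=\log$. Under the original hypotheses uniqueness is false: for $\ell(\teta)=\teta^p$, it holds for all admissible coefficients and data if and only if $p\le1$.
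\end{abstract}

\section{Introduction}

This paper concerns a model for adhesive contact in which the body and the glue have separate temperatures. It was derived by Bonetti, Bonfanti and Rossi \cite{BBR3} within Fr\'emond's theory of adhesion \cite{Fre}. Their main theorem gives a global weak solution, and they point out that uniqueness is open. We prove uniqueness for the standard constitutive laws, show that it fails in the generality of \cite{BBR3}, and replace the coercivity assumption of the existence theorem by the optimal one.

\subsection{The model and the PDE system}

The body occupies a smooth bounded domain $\Omega\subset\R^3$. Its boundary consists of a clamped part $\Gamma_1$, a part $\Gamma_2$ subject to a given traction, and a flat contact surface $\Gc$. The unknowns are the displacement $\uu$, the temperatures $\teta$ of the body and $\teta_s$ of the glue, and the fraction $\chi$ of intact bonds. With the stress $\Sigma=K\eps(\uu)+K_v\eps(\uu_t)+\teta\mathbf 1$, the system on $(0,T)$ is
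\begin{align}
&\partial_t\ell(\teta)-\dive\uu_t-\Delta\teta\ni h,\qquad -\dive\Sigma=\mathbf f &&\text{in }\Omega,\\
&\partial_t\ell(\teta_s)-\partial_t\lambda(\chi)-\Delta\teta_s\ni k(\chi)(\teta-\teta_s)&&\text{in }\Gc,\\
&\chi_t-\Delta\chi+\beta(\chi)+\sigma'(\chi)\ni-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2&&\text{in }\Gc,\\
&\partial_\nn\teta=-k(\chi)(\teta-\teta_s),\qquad \Sigma\nn+\chi\uu+\alpha(\uu)\ni\mathbf 0&&\text{on }\Gc.
\end{align}
Moreover $\uu=\mathbf 0$ on $\Gamma_1$ and $\Sigma\nn=\mathbf g$ on $\Gamma_2$. Homogeneous Neumann conditions are imposed for $\teta$ on $\partial\Omega\setminus\Gc$, and for $\teta_s,\chi$ on $\partial\Gc$.

The monotone operators $\alpha$ and $\beta$ express constraints, typically $\uu\cdot\nn\le0$ and $0\le\chi\le1$. The function $\lambda'$ is a latent heat, and $\sigma$ describes cohesion. The heat exchange coefficient $k\ge0$ may vanish where the glue is damaged. The graph $\ell=\partial j$ is the thermal part of the entropy. Thus $\teta\ell'(\teta)$ is the specific heat and $j^*(\ell(\teta))$ is the thermal energy, where $j^*$ is the convex conjugate of $j$. The main example in \cite{BBR3} is $\ell=\log$, and power laws are also proposed there.

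\subsection{Related literature and our own results}

The isothermal model was studied in \cite{BBR1,BBR2}, the latter paper including uniqueness. The existence theorem of \cite{BBR3} requires the thermal energy to grow at least linearly in the temperature. Later papers treat the long-time behaviour \cite{BBR4}, friction \cite{BBR5}, irreversible damage \cite{BBR6} and nonlocal adhesion \cite{BCR}. They prove existence for variants of the system. In \cite{BBR4}, which deals with $\ell=\log$, $k\ge c>0$ and a slightly different equation for $\chi$, the authors write that they do not expect uniqueness. Uniqueness is known for some entropy balance systems posed in a single domain, see e.g.\ \cite{BCFG}. We know of no such result for the system above.

Our results, for $\Gamma_2\neq\emptyset$, are as follows.
\begin{itemize}
\item If $k>0$, the problem is well posed for \emph{every} maximal monotone graph $\ell$.
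\item If $k$ may vanish, solutions exist for all admissible coefficients and data \emph{if and only if} the thermal energy tends to infinity with the temperature, at any rate. If $\ell$ is also locally strongly monotone, the problem is well posed. For $\ell=\log$ we obtain uniqueness and Lipschitz stability under exactly the hypotheses of \cite{BBR3}, even when $\Gamma_2=\emptyset$.
\item For $\ell(\teta)=\teta^p$, uniqueness holds if $0<p\le1$ and can fail for every $p>1$. For $p>2$, which includes Debye's law $p=3$, it can fail with a quadratic $\lambda$.
\end{itemize}
In the last case, two solutions can separate only at an instant when the whole glue is both insulated and at absolute zero, and our counterexample starts from such a state. We do not characterize all graphs $\ell$ for which uniqueness holds. Nor do we decide whether it can fail for a coefficient $k$ that vanishes only at $\chi=0$.

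Several tools are borrowed. Dual norm estimates for nonlinear diffusion go back to Brezis \cite{Bre71}, and time-dependent dual norms to Damlamian's work on the Stefan problem \cite{Dam}. Norms depending on the solution have recently been used for Cahn--Hilliard systems, see \cite{Sta} and its references. The Taylor cancellation for the latent heat is familiar from the phase-field literature, cf.\ Kenmochi and Niezg\'odka \cite{KN}. We also use the logarithmic inequality of Brezis and Gallou\"et \cite{BG}.

The specific difficulty here is that the conduction operator has a kernel, whose dimension jumps when $k(\chi)$ vanishes identically. We control the mean of $\teta$ through the momentum balance. We control the mean of $\teta_s$ through a weight that follows the region where $\ell$ is strongly monotone at $\teta_s$.

\paragraph{Plan of the paper.} Section~\ref{s:2} contains the assumptions and the three main theorems. Existence is proved in Section~\ref{s:3}, and uniqueness and stability in Section~\ref{s:4}. The counterexample is constructed in Section~\ref{s:5}. Three auxiliary lemmas are proved in the Appendix.

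\section{Main results}\label{s:2}

\subsection{Setup and preliminary results}

As in \cite{BBR3}, the sets $\Gamma_1,\Gamma_2,\Gc$ are disjoint and relatively open, have smooth boundaries, and their closures cover $\partial\Omega$. We have $\Gamma_1\ne\emptyset$, and $\Gc$ is identified with a smooth bounded domain of $\R^2$. \emph{Unless stated otherwise, we assume $\Gamma_2\ne\emptyset$.}

\begin{notation}
We set $H=L^2(\Omega)$, $V=H^1(\Omega)$, $H_c=L^2(\Gc)$, $V_c=H^1(\Gc)$ and
\[
\VV=V\times V_c,\qquad \WW=\{\vv\in V^3:\ \vv=\mathbf 0\text{ on }\Gamma_1\}.
\]
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm on $\Omega$ or $\Gc$. Duality pairings are written $\langle\cdot,\cdot\rangle$, and $\ol v$ is the spatial mean of $v$. For $\Psi=(v,v_s)\in\VV$ we put $[\Psi]=v|_{\Gc}-v_s$. The letters $c,C$ stand for positive constants that may change from line to line.
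\end{notation}

Recall that $V\subset L^4(\Gc)$, in the sense of traces, and that $V_c\subset L^q(\Gc)$ for all $q<\infty$. The tensors $K,K_v$ are bounded, symmetric and uniformly elliptic. By Korn's inequality, the forms $a(\uu,\vv)=\int_\Omega K\eps(\uu):\eps(\vv)$ and $b(\uu,\vv)=\int_\Omega K_v\eps(\uu):\eps(\vv)$ are equivalent scalar products on $\WW$. Since $\Gamma_2\neq\emptyset$, we can fix a smooth field $\vv_0$, supported near a point of $\Gamma_2$, such that
\begin{equation}\label{v0}
\vv_0=\mathbf 0\ \text{ on }\Gamma_1\cup\Gc,\qquad b(\vv_0,\vv_0)=1,\qquad r:=\dive\vv_0\ \text{ satisfies }\int_\Omega r\ne0 .
\end{equation}

\begin{lemma}\label{l:coerc}
Let $r\in H$ have nonzero integral. Let $\kappa,\rho\in H_c$ be nonnegative, with $\|\kappa\|+\|\rho\|\le R$ and $\int_{\Gc}(\kappa+\rho)\ge1/R$. Then every $\Psi=(v,v_s)\in\VV$ satisfies
\[
\|\Psi\|_{\VV}^2\le C\Big(\|\nabla v\|^2+\|\nabla v_s\|^2+\int_{\Gc}\kappa[\Psi]^2+(r,v)^2+(\rho,v_s)^2\Big),
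\]
where $C$ depends only on $R$, $r$ and the domains.
\end{lemma}
\begin{proof}
Poincar\'e's inequality bounds $\|v\|_V$ and $\|v_s-\ol{v_s}\|_{V_c}$. The mean of $v_s$ is then bounded by means of
\[
\ol{v_s}\int_{\Gc}(\kappa+\rho)=(\kappa,v)-(\kappa,[\Psi])+(\rho,v_s)-(\kappa+\rho,v_s-\ol{v_s}).\qedhere
\]
\end{proof}

We use the chain rule of \cite[Lemme 3.3]{Bre73}. Let $J$ be proper, convex and lower semicontinuous on a Hilbert space $X$, let $y\in H^1(0,T;X)$, and let $x\in L^2(0,T;X')$ satisfy $x\in\partial J(y)$ a.e. Then $J(y)$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{chain}
\ddt J(y)=\langle x,y_t\rangle .
\end{equation}
The same holds for a functional $J$ on $H_c$, with $y\in H^1(0,T;V_c')\cap L^\infty(0,T;H_c)$ and $x\in L^2(0,T;V_c)$. Indeed, it suffices to take $X=V_c'$ and set $J=+\infty$ outside a large closed ball of $H_c$. The same remark applies on $\Omega$. Finally, by \cite{BG},
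\begin{equation}\label{BG}
\|v\|_{L^\infty(\Gc)}\le C\|v\|_{V_c}\log^{1/2}\big(e+\|v\|_{H^2(\Gc)}/\|v\|_{V_c}\big)\qquad\text{for }0\neq v\in H^2(\Gc).
\end{equation}

\subsection{Statement of the assumptions}

The following hypotheses are always in force. They are those of \cite{BBR3}, with the coercivity condition omitted.
\begin{itemize}
\item[(H1)] $j:\R\to(-\infty,+\infty]$ is proper, convex and lower semicontinuous. We set $\ell=\partial j$ and $\gamma=\ell^{-1}=\partial j^*$.
\item[(H2)] $\widehat\alpha:H^{1/2}(\Gc)^3\to[0,+\infty]$ is convex and lower semicontinuous, with $\widehat\alpha(\mathbf 0)=0$. We regard it as a functional on $\WW$ through the trace, and set $\alpha=\partial\widehat\alpha:\WW\to2^{\WW'}$.
\item[(H3)] $\beta=\partial\widehat\beta$ is a maximal monotone graph with $\dom\beta\subset[0,+\infty)$.
\item[(H4)] $k,\lambda',\sigma'$ are Lipschitz continuous on $\R$, and $k\ge0$.
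\item[(H5)] $h\in L^2(0,T;V')\cap L^1(0,T;H)$. The load $\FF\in L^2(0,T;\WW')$ is given by $\langle\FF,\vv\rangle=\int_\Omega\mathbf f\cdot\vv+\int_{\Gamma_2}\mathbf g\cdot\vv$, with $\mathbf f\in L^2(0,T;H^3)$ and $\mathbf g\in L^2(0,T;H^{-1/2}(\Gamma_2)^3)$. Here $H^3=H\times H\times H$.
\item[(H6)] $w_0\in H$, $z_0\in H_c$, $\uu_0\in\WW$ and $\chi_0\in V_c$. The functions $j^*(w_0)$, $j^*(z_0)$, $\widehat\beta(\chi_0)$ are integrable, and $\widehat\alpha(\uu_0)<\infty$.
\end{itemize}
The coercivity condition of \cite{BBR3} reads
\begin{equation}\label{C}\tag{C}
j^*(y)\ge c|x|-C\qquad\text{whenever }y\in\ell(x).
\end{equation}
We replace it by either of the two conditions
\begin{gather}
k>0\ \text{ on the closure of }\dom\beta,\label{K}\tag{K}\\
\dom j^*\ \text{ is open}.\label{E}\tag{E}
\end{gather}
By Lemma~\ref{l:E}, condition \eqref{E} says exactly that $j^*(y)\to+\infty$ as $|x|\to\infty$ with $y\in\ell(x)$. So it is weaker than \eqref{C}. For example, $\ell(x)=-1/x$ on $(0,\infty)$ satisfies \eqref{E} but not \eqref{C}.

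We call $x_0\in\R$ \emph{regular} if there are $c,\eps>0$ such that
\begin{equation}\label{regular}
(y_1-y_2)(x_1-x_2)\ge c(x_1-x_2)^2\qquad\text{whenever }y_i\in\ell(x_i),\ |x_i-x_0|<2\eps .
\end{equation}
The set of regular points is denoted by $\mathcal R$. A quantitative form of $\mathcal R=\R$ is
\begin{equation}\label{A}\tag{A}
(y_1-y_2)(x_1-x_2)\ge c\,\frac{(x_1-x_2)^2}{1+x_1^2+x_2^2}\qquad\text{whenever }y_i\in\ell(x_i).
\end{equation}
This holds if $\ell'(x)\ge c/(1+x^2)$. In particular it holds for $\log x$, for $-1/x$, and, when $0<p\le1$, for the power law
\begin{equation}\label{power}
j(x)=\frac{x^{p+1}}{p+1}\ \text{ for }x\ge0,\qquad j(x)=+\infty\ \text{ for }x<0 .
\end{equation}
The law \eqref{power} satisfies \eqref{C} for all $p>0$. If $p>1$, then $\mathcal R=\R\setminus\{0\}$.

\subsection{Variational formulation and statement of the main results}

For $\Phi=(\phi,\phi_s)$ and $\Psi=(v,v_s)$ in $\VV$, let
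\[
\mathcal A_\chi(\Phi,\Psi)=(\nabla\phi,\nabla v)+(\nabla\phi_s,\nabla v_s)+\int_{\Gc}k(\chi)[\Phi][\Psi].
\]

\paragraph{Problem \PP.} Find $\Theta=(\teta,\teta_s)$ and $w,z,\uu,\chi,\eeta,\xi$ with
\begin{equation}\label{class}
\begin{gathered}
\Theta\in L^2(0,T;\VV),\qquad (w,z)\in L^\infty(0,T;H\times H_c)\cap H^1(0,T;\VV'),\\
j^*(w)\in L^\infty(0,T;L^1(\Omega)),\qquad j^*(z)\in L^\infty(0,T;L^1(\Gc)),\\
\uu\in H^1(0,T;\WW),\qquad \eeta\in L^2(0,T;\WW'),\qquad \xi\in L^2(0,T;H_c),\\
\chi\in L^2(0,T;H^2(\Gc))\cap L^\infty(0,T;V_c)\cap H^1(0,T;H_c),
\end{gathered}
\end{equation}
such that $(w,z,\uu,\chi)(0)=(w_0,z_0,\uu_0,\chi_0)$ and, almost everywhere,
\begin{align}
&\big\langle\partial_t\big(w-\dive\uu,\ z-\lambda(\chi)\big),\Psi\big\rangle+\mathcal A_\chi(\Theta,\Psi)=\langle h,v\rangle&&\forall\,\Psi=(v,v_s)\in\VV,\label{ent}\\
&b(\uu_t,\vv)+a(\uu,\vv)+(\teta,\dive\vv)+\int_{\Gc}\chi\uu\cdot\vv+\langle\eeta,\vv\rangle=\langle\FF,\vv\rangle&&\forall\,\vv\in\WW,\label{mom}\\
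&\chi_t-\Delta\chi+\xi+\sigma'(\chi)=-\lambda'(\chi)\teta_s-\tfrac12|\uu|^2,\qquad\partial_{\nn_s}\chi=0,\label{dam}\\
&w\in\ell(\teta),\qquad z\in\ell(\teta_s),\qquad\eeta\in\alpha(\uu),\qquad\xi\in\beta(\chi).\label{incl}
\end{align}

This is the problem of \cite{BBR3}, up to two conventions. First, the temperatures are required there to lie in $L^\infty(0,T;L^1)$, which follows from \eqref{class} under \eqref{C}. Second, we record only the action of $\eeta$ on $\WW$. This makes no difference when the trace maps $\WW$ onto $H^{1/2}(\Gc)^3$, for instance when $\ol{\Gamma}_1\cap\ol{\Gamma}_c=\emptyset$. In any case, a solution in the sense of \cite{BBR3} solves \PP. Hence \cite[Theorem 1]{BBR3} gives the following statement.
\begin{equation}\label{known}
\textit{Under \textup{(H1)--(H6)} and \eqref{C}, Problem \PP\ has a solution, even if $\Gamma_2=\emptyset$.}
\end{equation}

Taking $\Psi=(1,1)$ in \eqref{ent} and $\vv=\vv_0$ in \eqref{mom}, we see that every solution satisfies
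\begin{gather}
\ddt\Big(\int_\Omega(w-\dive\uu)+\int_{\Gc}(z-\lambda(\chi))\Big)=\langle h,1\rangle,\label{total}\\
(r,\teta)=\langle\FF,\vv_0\rangle-b(\uu_t,\vv_0)-a(\uu,\vv_0).\label{mean}
\end{gather}
Here $\langle\eeta,\vv_0\rangle=0$ because $\widehat\alpha(\uu\pm\vv_0)=\widehat\alpha(\uu)$.

\begin{maintheorem}[Existence]\label{t1}
\begin{enumerate}
\item[(i)] If \eqref{K} or \eqref{E} holds, then Problem \PP\ has a solution.
\item[(ii)] If \eqref{E} fails, there are admissible $k,\lambda,\sigma,\beta$ and initial data for which Problem \PP\ has no solution, whatever $T,h,\FF$ are.
\end{enumerate}
\end{maintheorem}

The component $z$ is weakly continuous in $H_c$, so $z(t)$ is defined for every $t$. We call a solution \emph{non-degenerate} if, for every $t\in[0,T]$,
\begin{equation}\label{nondeg}
k(\chi(t))\not\equiv0\qquad\text{or}\qquad z(t)\in\ell(\mathcal R)\ \text{ on a set of positive measure.}
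\end{equation}
Consider two solutions, labelled $1$ and $2$, with possibly different data (H5)--(H6). We mark their differences by a tilde, as in $\wt w=w_1-w_2$, and set
\begin{align*}
\delta&=\|(\wt w_0,\wt z_0)\|_{\VV'}+\|\wt\uu_0\|_{\WW}+\|\wt\chi_0\|+\|\wt h\|_{L^2(0,T;V')}+\|\wt\FF\|_{L^2(0,T;\WW')},\\
d&=\max_{[0,T]}\big(\|(\wt w,\wt z)\|_{\VV'}+\|\wt\uu\|_{\WW}+\|\wt\chi\|\big)+\|\wt\chi\|_{L^2(0,T;V_c)}.
\end{align*}

\begin{maintheorem}[Uniqueness and stability]\label{t2}
\begin{enumerate}
\item[(i)] Let the first solution be non-degenerate. If $\delta=0$, all components of the two solutions coincide. If $\delta>0$, then
\begin{equation}\label{almostlip}
d\le C\delta\exp\big(C\log^{1/2}(e+1/\delta)\big).
\end{equation}
\item[(ii)] Suppose that $k(\chi_1(t))\not\equiv0$ for all $t\in[0,T]$, or that \eqref{A} holds. Then $d\le C\delta$, and all components coincide if $\delta=0$. Under \eqref{A} this is true also when $\Gamma_2=\emptyset$.
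\end{enumerate}
The constant $C$ depends on the structure of the system, on the first solution, and on a bound for the norms \eqref{class} of the second.
\end{maintheorem}

\begin{corollary}[Well-posedness]
Problem \PP\ has exactly one solution, which is stable in the sense of Theorem~\ref{t2}, in each of the following cases:
\begin{enumerate}
\item[(a)] \eqref{K} holds and $\ell$ is arbitrary;
\item[(b)] \eqref{E} holds, $\mathcal R=\R$, and $k\ge0$ is arbitrary;
\item[(c)] $\ell=\log$, or $j$ is given by \eqref{power} with $p\le1$; here $k\ge0$ is arbitrary and $\Gamma_2$ may be empty.
\end{enumerate}
\end{corollary}
\begin{proof}
In case (a), the first alternative in \eqref{nondeg} always holds. In case (b), weak lower semicontinuity gives $j^*(z(t))\in L^1(\Gc)$ for every $t$. Since $\dom j^*$ is open, it equals $\ran\ell=\ell(\mathcal R)$, and so the second alternative holds. In case (c), both \eqref{C} and \eqref{A} hold, and we use \eqref{known}.
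\end{proof}

\begin{maintheorem}[Non-uniqueness]\label{t3}
Let $T>0$ and $\ol\Gamma_1\cap\ol\Gamma_c=\emptyset$, and let $j$ be given by \eqref{power} with $p>1$. Let $K$ and $K_v$ be the identity, let $\widehat\alpha$ be the indicator function of $\{\vv\cdot\nn\le0\}$, and let
\[
\beta=\partial I_{[0,1]},\qquad k(\chi)=(\chi-\tfrac12)^+,\qquad\sigma'\equiv-1 .
\]
There are a function $\lambda$ with Lipschitz derivative and bounded data satisfying \textup{(H5)--(H6)} for which Problem \PP\ has two solutions. Their components $\chi$ differ at arbitrarily small times. If $p>2$, one can take $\lambda(\chi)=\frac12(\chi-\frac12)^2$.
\end{maintheorem}

All hypotheses of \cite[Theorem 1]{BBR3} hold in Theorem~\ref{t3}, and both solutions are solutions in the sense of that paper.

\begin{remark}
Theorem~\ref{t1}(i) is false for $\Gamma_2=\emptyset$. Take $\ell=\arctan$, $k\equiv1$, and $\widehat\alpha,\beta$ as in Theorem~\ref{t3}. Then \eqref{K} and \eqref{E} both hold. The functions $w,z,\lambda(\chi)$ are bounded, and $\int_\Omega\dive\uu=\int_{\Gc}\uu\cdot\nn\le0$. This contradicts \eqref{total} when $h$ is a sufficiently negative constant.
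\end{remark}

\paragraph{Strategy of the proofs.} For Theorem~\ref{t1} we apply \eqref{known} to a regularization of $\ell$, and we use \eqref{mean} in place of \eqref{C} in the energy estimate. For Theorem~\ref{t2} we measure the difference of the entropies in the dual norm of $\mathcal A_{\chi_1}$ plus two terms of rank one. For Theorem~\ref{t3} we construct an explicit solution that exchanges no heat. We then show that every one of a sequence of vanishing initial perturbations grows to a size independent of the perturbation.

\section{Proof of Theorem~\ref{t1}}\label{s:3}

\subsection{The approximate problem}

For $\eps\in(0,1)$ let
\[
j_\eps(x)=\min_{x'\in\R}\Big(j(x')+\frac{|x-x'|^2}{2\eps}\Big)+\frac\eps2x^2,\qquad\ell_\eps=j_\eps' .
\]
The function $\ell_\eps$ is increasing and bi-Lipschitz. If $y=\ell_\eps(x)$, if $x'$ is the minimizer above, and if $y'=(x-x')/\eps$, then
\begin{equation}\label{yos}
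y'\in\ell(x'),\qquad x=x'+\eps y',\qquad y=y'+\eps x,\qquad j_\eps^*(y)=j^*(y')+\frac\eps2\big(y'^2+x^2\big).
\end{equation}
Fix $x_0\in\dom j$. Conjugation gives, uniformly in $\eps$,
\begin{equation}\label{jeps}
x_0y-C\le j_\eps^*(y)\le j^*(y)+\frac\eps2y^2\qquad\text{for all }y\in\R.
\end{equation}
So the initial data are admissible for $j_\eps$. By strong convexity, $j_\eps^*(\ell_\eps(x))\ge\frac\eps2x^2-j_\eps(0)$, and hence $j_\eps$ satisfies \eqref{C}. Therefore \eqref{known} provides a solution of \PP\ with $j_\eps$ in place of $j$. We omit its index $\eps$ in the estimates below, whose constants do not depend on $\eps$.

\subsection{A priori estimates}

\paragraph{First estimate.} We test \eqref{ent} by $\Theta$, \eqref{mom} by $\uu_t$ and \eqref{dam} by $\chi_t$, and add. The coupling terms cancel, and \eqref{chain} gives
\begin{equation}\label{energy}
E'+\mathcal A_\chi(\Theta,\Theta)+b(\uu_t,\uu_t)+\|\chi_t\|^2=\langle h,\teta\rangle+\langle\FF,\uu_t\rangle-(\sigma'(\chi),\chi_t),
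\end{equation}
where
\[
E=\int_\Omega j_\eps^*(w)+\frac12a(\uu,\uu)+\widehat\alpha(\uu)+\int_{\Gc}\Big(j_\eps^*(z)+\frac12\chi|\uu|^2+\frac12|\nabla\chi|^2+\widehat\beta(\chi)\Big).
\]
By \eqref{jeps} and \eqref{total}, the two terms containing $j_\eps^*$ sum to at least $-C(1+\|\uu\|_{\WW}+\|\chi\|^2)$. Also $\chi\ge0$, and $\widehat\beta$ has an affine minorant. Hence, for $C_0$ large,
\[
\mathcal E:=E+C_0(1+\|\chi\|^2)\ge c\big(1+\|\uu\|_{\WW}^2+\|\chi\|_{V_c}^2\big).
\]
By \eqref{mean} and Poincar\'e's inequality,
\begin{equation}\label{tetaV}
\|\teta\|_V\le C\big(\|\nabla\teta\|+\|\uu_t\|_{\WW}+\|\uu\|_{\WW}+\|\FF\|_{\WW'}\big).
\end{equation}
Thus \eqref{energy} and Young's inequality yield
\[
\mathcal E'+\tfrac12\big(\mathcal A_\chi(\Theta,\Theta)+b(\uu_t,\uu_t)+\|\chi_t\|^2\big)\le C\big(\mathcal E+\|h\|_{V'}^2+\|\FF\|_{\WW'}^2\big).
\]
Gronwall's lemma and \eqref{tetaV} now give
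\begin{equation}\label{est1}
\sup_{[0,T]}\mathcal E+\int_0^T\big(\mathcal A_\chi(\Theta,\Theta)+\|\teta\|_V^2+\|\uu_t\|_{\WW}^2+\|\chi_t\|^2\big)\le C .
\end{equation}

\paragraph{Second estimate.} Let $P\in C^2(\R)$ be convex, with $P''$ bounded. The pair $\Psi=(P'(w),P'(z))$ is the image of $\Theta$ under the nondecreasing Lipschitz function $P'\circ\ell_\eps$. Hence $\Psi\in L^2(0,T;\VV)$ and $\mathcal A_\chi(\Theta,\Psi)\ge0$. Testing \eqref{ent} by $\Psi$, we get
\begin{equation}\label{Pest}
\ddt\Big(\int_\Omega P(w)+\int_{\Gc}P(z)\Big)\le(\dive\uu_t+h,P'(w))+\int_{\Gc}\lambda'(\chi)\chi_tP'(z).
\end{equation}
The choice $P(y)=\sqrt{1+y^2}$, together with \eqref{est1}, bounds $w$ and $z$ in $L^\infty(0,T;L^1)$. By \eqref{jeps} and \eqref{est1}, the functions $j_\eps^*(w)$ and $j_\eps^*(z)$ are then bounded in $L^\infty(0,T;L^1)$ as well.

\paragraph{Third estimate.} We claim that $\teta_s$ is bounded in $L^2(0,T;V_c)$.

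Assume \eqref{K}. Since $\|\chi(t)\|\le C$, on at least half of $\Gc$ the function $\chi(t)$ takes values in a fixed compact subset of the closure of $\dom\beta$. Hence $\int_{\Gc}k(\chi(t))\ge c$. The claim follows from \eqref{est1} and Lemma~\ref{l:coerc}, with $\rho=0$.

Assume \eqref{E}. By the second estimate, there is an $R$ such that, for a.e.\ $t$, we have $|z|\le R$ and $j_\eps^*(z)\le R$ on at least half of $\Gc$. At such a point we apply \eqref{yos} with $x=\teta_s$ and $y=z$. Since $j^*(y')\ge x_0y'-j(x_0)$ and $|y'|\le R+\eps|x|$, we get $\eps x^2\le C(1+\eps|x|)$. So $\eps|x|$ and $|y'|$ are bounded. Moreover $j^*(y')\le R$, so $x'$ is bounded by Lemma~\ref{l:E}. Thus $|\teta_s|\le C$ on half of $\Gc$. Poincar\'e's inequality gives $\|\teta_s\|_{V_c}\le C(1+\|\nabla\teta_s\|)$, and the claim follows.

\paragraph{Fourth estimate.} By \eqref{dam}, the sum $-\Delta\chi+\xi$ is now bounded in $L^2(0,T;H_c)$. The standard inequality $(-\Delta\chi,\xi)\ge0$ bounds $\xi$ in $L^2(0,T;H_c)$ and $\chi$ in $L^2(0,T;H^2(\Gc))$. It follows that $\lambda'(\chi)\chi_t$ is bounded in $L^1(0,T;H_c)$. Then \eqref{Pest} with $P(y)=y^2/2$ bounds $(w,z)$ in $L^\infty(0,T;H\times H_c)$. Finally, comparison in \eqref{ent} and \eqref{mom} bounds $(w_t,z_t)$ in $L^2(0,T;\VV')$ and $\eeta$ in $L^2(0,T;\WW')$.

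\subsection{Passage to the limit as $\eps\searrow0$}\label{s:limit}

Along a subsequence, all components converge weakly or weakly$^*$ in the spaces \eqref{class}. By Ascoli's theorem we also have, uniformly on $[0,T]$,
\begin{gather*}
(w_\eps,z_\eps)\to(w,z)\ \text{ in }\VV',\qquad\dive\uu_\eps\to\dive\uu\ \text{ in }V',\\
\chi_\eps\to\chi\ \text{ in }L^4(\Gc),\qquad\uu_\eps\to\uu\ \text{ in }L^3(\Gc)^3 .
\end{gather*}
This suffices to pass to the limit in \eqref{ent}--\eqref{dam} and in the initial conditions, and to obtain $\xi\in\beta(\chi)$.

Let $\teta_\eps',w_\eps'$ be associated with $\teta_\eps,w_\eps$ as in \eqref{yos}. They differ from $\teta_\eps,w_\eps$ by $O(\eps)$ in $L^2(0,T;H)$. Therefore $\int_0^T(w_\eps',\teta_\eps')\to\int_0^T(w,\teta)$, and maximal monotonicity gives $w\in\ell(\teta)$. Since $j^*(w_\eps')\le j_\eps^*(w_\eps)$, lower semicontinuity gives $j^*(w)\in L^\infty(0,T;L^1(\Omega))$. The same arguments apply to $z$.

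Testing \eqref{mom} by $\uu_\eps$ gives
\begin{multline*}
\int_0^T\langle\eeta_\eps,\uu_\eps\rangle=\tfrac12b(\uu_0,\uu_0)-\tfrac12b(\uu_\eps(T),\uu_\eps(T))\\
+\int_0^T\Big(\langle\FF,\uu_\eps\rangle-a(\uu_\eps,\uu_\eps)-(\teta_\eps,\dive\uu_\eps)-\int_{\Gc}\chi_\eps|\uu_\eps|^2\Big).
\end{multline*}
The terms containing $a$ and $b$ are weakly upper semicontinuous, and the others converge. Thus $\limsup\int_0^T\langle\eeta_\eps,\uu_\eps\rangle\le\int_0^T\langle\eeta,\uu\rangle$, which implies $\eeta\in\alpha(\uu)$. This proves (i).

\begin{remark}\label{r:closure}
The norms \eqref{class} of the solution just constructed depend on $z_0$ only through $\|z_0\|$ and $\|j^*(z_0)\|_{L^1}$. The argument of this subsection also applies, with $\eps=0$, to any sequence of solutions of \PP\ that is bounded in these norms and whose initial values $z_0$ converge, the other data being fixed.
\end{remark}

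\subsection{Necessity of \eqref{E}}

Suppose that $\dom j^*$ has a maximum $y_*$. Choose
\[
k\equiv0,\quad\sigma'\equiv1,\quad\beta=\partial I_{[0,1]},\quad\lambda(\chi)=(\chi-\tfrac12)^2,\quad\chi_0\equiv\tfrac12,\quad z_0\equiv y_*,
\]
and any admissible $w_0,\uu_0$. For a solution, \eqref{ent} with $\Psi=(0,1)$ gives $\int_{\Gc}(z-y_*)=\int_{\Gc}(\chi-\frac12)^2$. Since $z\le y_*$, we get $\chi\equiv\frac12$ and $\xi=0$. Then \eqref{dam} reads $1=-\frac12|\uu|^2$, which is absurd. If $\dom j^*$ has a minimum, we change the sign of $\lambda$. This proves (ii).\qed

\section{Proof of Theorem~\ref{t2}}\label{s:4}

In this section $\delta$ denotes any \emph{positive} upper bound for the distance between the data. We write $\wt\lambda=\lambda(\chi_1)-\lambda(\chi_2)$ and $\wt k=k(\chi_1)-k(\chi_2)$, and we set
\[
\MM=(\wt w,\wt\teta)+(\wt z,\wt\teta_s).
\]
Both summands are nonnegative.

\subsection{The weight and the dual norm}

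The following lemma is proved in the Appendix.

\begin{lemma}\label{l:weight}
Let the first solution be non-degenerate. There are a bounded function $\rho\ge0$ on $\Gc\times[0,T]$ and a function $m_\rho\in L^1(0,T)$, depending only on that solution, such that
\begin{align}
&\int_{\Gc}\big(k(\chi_1(t))+\rho(t)\big)\ge c&&\text{for all }t,\label{rho1}\\
&|(\rho(t)-\rho(\tau),v)|\le\big(\|v\|_{V_c}+\|v\|_{L^\infty}\big)\int_\tau^tm_\rho&&\text{for }\tau\le t,\ v\in V_c\cap L^\infty(\Gc),\label{rho2}\\
&\int_{\Gc}\rho\,|\wt\teta_s|\le C\big(\MM^{1/2}+\MM\big)&&\text{a.e.\ in }(0,T).\label{rho3}
\end{align}
\end{lemma}

We use this weight for part (i). For part (ii) we take $\rho\equiv0$ if $k(\chi_1(t))\not\equiv0$ for all $t$, and $\rho\equiv1$ under \eqref{A}. In these two cases \eqref{rho1} and \eqref{rho2} hold with $m_\rho=0$. Define $\BB(t):\VV\to\VV'$ by
\[
\langle\BB(t)\Phi,\Psi\rangle=\mathcal A_{\chi_1(t)}(\Phi,\Psi)+(r,\phi)(r,v)+(\rho(t),\phi_s)(\rho(t),v_s).
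\]
These operators are symmetric and uniformly bounded. They are uniformly coercive by Lemma~\ref{l:coerc}. They also depend continuously on $t$ in operator norm. Indeed, $k(\chi_1)$ is continuous in $H_c$, while $\rho$ is weakly continuous in $H_c$ and hence strongly continuous in $V_c'$.

We now split off the component of $\wt\uu$ along $\vv_0$. Set
\[
\mu=b(\wt\uu,\vv_0),\qquad\ee=\wt\uu-\mu\vv_0,\qquad S=\big(\wt w-\dive\ee,\ \wt z-\wt\lambda\big)\in H^1(0,T;\VV').
\]
Then $b(\ee,\vv_0)=0$, and $\ee=\wt\uu$ on $\Gc$. By \eqref{mean}, $\mu'=\langle\wt\FF,\vv_0\rangle-a(\wt\uu,\vv_0)-(r,\wt\teta)$. Combining this with the difference of the two equations \eqref{ent}, we obtain
\begin{equation}\label{Seq}
\langle S_t+\BB\wt\Theta,\Psi\rangle=\langle G,\Psi\rangle+(\rho,\wt\teta_s)(\rho,v_s),
\end{equation}
where
\[
\langle G,\Psi\rangle=\langle\wt h,v\rangle-\int_{\Gc}\wt k\,[\Theta_2][\Psi]+\big(\langle\wt\FF,\vv_0\rangle-a(\wt\uu,\vv_0)\big)(r,v).
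\]
Finally, let
\[
\Phi=(\phi,\phi_s)=\BB^{-1}S,\qquad\NN=\langle S,\Phi\rangle,\qquad\DD=\NN+b(\ee,\ee)+\|\wt\chi\|^2+\delta^2 .
\]
The quantity $\NN$ is comparable with both $\|S\|_{\VV'}^2$ and $\|\Phi\|_\VV^2$. We have $\|\wt\lambda\|_{V_c'}\le C\|\wt\lambda\|_{L^{4/3}}\le C\|\wt\chi\|$, so $\DD(0)\le C\delta^2$. By \eqref{total}, $|\langle S,(1,1)\rangle-\mu\int_\Omega r|\le C\delta$, and hence $|\mu|\le C\DD^{1/2}$. Consequently
\begin{gather}
\|\Phi\|_\VV+\|(\wt w,\wt z)\|_{\VV'}+\|\wt\uu\|_{\WW}+\|\wt\chi\|\le C\DD^{1/2},\label{control}\\
\|G\|_{\VV'}\le C\big(\|\wt h\|_{V'}+\|\wt\FF\|_{\WW'}+(1+\|\Theta_2\|_\VV)\DD^{1/2}\big).\label{Gest}
\end{gather}

The surface component $\phi_s$ solves the homogeneous Neumann problem for
\[
-\Delta\phi_s=\wt z-\wt\lambda+k(\chi_1)[\Phi]-(\rho,\phi_s)\rho .
\]
The right-hand side is bounded in $H_c$, uniformly in $t$. So $\phi_s$ is bounded in $H^2(\Gc)$. Since $\Phi$ is continuous in $\VV$, it follows that $\phi_s$ is continuous in $L^\infty(\Gc)$. Using \eqref{BG}, the monotonicity of $x\mapsto x\log^{1/2}(e+C/x)$, and $\DD\ge\delta^2$, we get
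\begin{equation}\label{philog}
\|\phi_s\|_{V_c}+\|\phi_s\|_{L^\infty}\le C\,l_\delta\,\DD^{1/2},\qquad l_\delta:=\log^{1/2}(e+1/\delta).
\end{equation}

\subsection{The contraction estimate}

The symmetry of $\BB$ gives the identity
\[
\NN(t)-\NN(\tau)=\langle S(t)-S(\tau),\Phi(t)+\Phi(\tau)\rangle-\langle(\BB(t)-\BB(\tau))\Phi(t),\Phi(\tau)\rangle .
\]
We estimate the last term by \eqref{rho2} and by $\|k(\chi_1(t))-k(\chi_1(\tau))\|\le C\int_\tau^t\|\partial_t\chi_1\|$, using that $[\Phi]\in L^4(\Gc)$. This shows that $\NN$ is absolutely continuous. Dividing by $t-\tau$ and using the continuity of $\Phi$, we find, for a.e.\ $t$,
\[
\NN'\le2\langle S_t,\Phi\rangle+C\big(\|\partial_t\chi_1\|+l_\delta m_\rho\big)\DD .
\]
We test \eqref{Seq} by $\Phi$ and note that $\langle\BB\wt\Theta,\Phi\rangle=\langle S,\wt\Theta\rangle$. The result is
\begin{multline}\label{c1}
\tfrac12\NN'+\MM-(\wt\teta,\dive\ee)-(\wt\lambda,\wt\teta_s)\\
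\le\langle G,\Phi\rangle+C\big(\|\partial_t\chi_1\|+l_\delta m_\rho\big)\DD+C\DD^{1/2}\int_{\Gc}\rho\,|\wt\teta_s| .
\end{multline}

Next we test the difference of the equations \eqref{mom} by $\ee$. We have $b(\wt\uu_t,\ee)=b(\ee_t,\ee)$ and $\langle\wt\eeta,\ee\rangle=\langle\wt\eeta,\wt\uu\rangle\ge0$. Also
\[
\int_{\Gc}(\chi_1\wt\uu+\wt\chi\uu_2)\cdot\wt\uu\ge-\|\wt\chi\|\,\|\uu_2\|_{L^4(\Gc)}\|\wt\uu\|_{L^4(\Gc)}\ge-C\DD .
\]
Therefore
\begin{equation}\label{c2}
\frac12\ddt b(\ee,\ee)+(\wt\teta,\dive\ee)\le C\DD+C\|\wt\FF\|_{\WW'}^2 .
\end{equation}
Similarly, testing the difference of the equations \eqref{dam} by $\wt\chi$ gives
\begin{equation}\label{c3}
\frac12\ddt\|\wt\chi\|^2+\|\nabla\wt\chi\|^2+\big(\lambda'(\chi_1)\teta_{s,1}-\lambda'(\chi_2)\teta_{s,2},\wt\chi\big)\le C\DD .
\end{equation}

We add \eqref{c1}--\eqref{c3}. The terms containing $\dive\ee$ cancel. The terms containing $\lambda$ sum to
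\[
\int_{\Gc}\teta_{s,1}\big(\lambda'(\chi_1)\wt\chi-\wt\lambda\big)+\int_{\Gc}\teta_{s,2}\big(\wt\lambda-\lambda'(\chi_2)\wt\chi\big).
\]
By Taylor's formula, the modulus of this sum is at most
\[
C\int_{\Gc}\big(|\teta_{s,1}|+|\teta_{s,2}|\big)\wt\chi^2\le\tfrac12\|\nabla\wt\chi\|^2+C\big(1+\|\teta_{s,1}\|_{V_c}^2+\|\teta_{s,2}\|_{V_c}^2\big)\DD .
\]
Let $m=1+\|\partial_t\chi_1\|+\|\Theta_1\|_\VV^2+\|\Theta_2\|_\VV^2\in L^1(0,T)$. In view of \eqref{Gest}, we arrive at
\begin{equation}\label{master}
\DD'+2\MM+\|\nabla\wt\chi\|^2\le C(m+l_\delta m_\rho)\DD+C\big(\|\wt h\|_{V'}^2+\|\wt\FF\|_{\WW'}^2\big)+C\DD^{1/2}\int_{\Gc}\rho\,|\wt\teta_s| .
\end{equation}

\subsection{Conclusion of the proof}

\paragraph{Ad (i).} By \eqref{rho3}, there is a $\DD_*>0$ such that the last term of \eqref{master} is at most $\MM+C\DD$ whenever $\DD\le\DD_*$. As long as $\DD\le\DD_*$, Gronwall's lemma gives
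\[
\DD(t)+\int_0^t\|\nabla\wt\chi\|^2\le C\delta^2e^{Cl_\delta}.
\]
The right-hand side tends to zero with $\delta$. So for $\delta\le\delta_0$, with $\delta_0$ small, a continuity argument extends the estimate to $[0,T]$. By \eqref{control} we obtain \eqref{almostlip}. For $\delta>\delta_0$ the estimate \eqref{almostlip} is trivial, since $d\le C$.

If the data coincide, we let $\delta\searrow0$ and find that $\wt w,\wt z,\wt\uu,\wt\chi$ vanish. Then $S$, $G$ and $\MM$ vanish. By \eqref{rho3} and \eqref{Seq} we have $\BB\wt\Theta=0$, so $\wt\Theta=0$. Comparison in \eqref{mom} and \eqref{dam} gives $\wt\eeta=\mathbf 0$ and $\wt\xi=0$.

\paragraph{Ad (ii).} Here $m_\rho=0$. If $\rho\equiv0$, the last term of \eqref{master} is absent. Under \eqref{A}, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Aest}
\int_\Omega|\wt\teta|+\int_{\Gc}|\wt\teta_s|\le C\,m^{1/2}\MM^{1/2},
\end{equation}
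so that term is at most $\MM+Cm\DD$. In both cases Gronwall's lemma yields $d\le C\delta$. The remaining components are identified as in (i), with \eqref{Aest} replacing \eqref{rho3} under \eqref{A}.

Finally, let $\Gamma_2=\emptyset$ and assume \eqref{A}. We put $\vv_0=\mathbf 0$, so that $\mu=0$ and $\ee=\wt\uu$, and we use $r\equiv1$ in the definition of $\BB$. The only change is an additional term $(1,\wt\teta)(1,v)$ on the right-hand side of \eqref{Seq}. It contributes at most $C\DD^{1/2}\int_\Omega|\wt\teta|$ to \eqref{master}, and this is again absorbed by means of \eqref{Aest}.\qed

\section{Proof of Theorem~\ref{t3}}\label{s:5}

Put $\nu=1/p<1$, so that $\gamma(y)=(y^+)^\nu$. Fix an integer $N\ge\max\{4,p\}$ and set
\[
L=\frac{N+2}{1-\nu},\qquad\text{so that}\qquad N+\nu L=L-2 .
\]
We write $\zeta=\chi-\frac12$ and take $\lambda(\chi)=\Lambda(\zeta)$, where either
\begin{equation}\label{Lambda}
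\Lambda(\zeta)=\zeta^2\sin\Big(\frac\pi N\log_2|\zeta|\Big),\qquad\text{or}\qquad p>2\ \text{ and }\ \Lambda(\zeta)=\frac{\zeta^2}2 .
\end{equation}
In the second case we choose $N$ so large that $2N\ge L+p$. This is possible because $1/(1-\nu)<2$. In both cases $\Lambda'$ is Lipschitz continuous and $\Lambda(0)=\Lambda'(0)=0$.

The mechanism is as follows. While $\zeta<0$ and the glue is at zero temperature, an entropy excess of order $t^L$ warms it by $t^{\nu L}$ and so raises $\zeta$ by $t^{L-1}$. When the load brings the unperturbed $\zeta$ back to $0$, this shift opens the heat exchange. The warm body then supplies a new excess of order $t^L$.

\subsection{A solution without heat exchange}

Let $t_i=4^{-i}$ for $i\ge i_*$, where $i_*\geq1$ is large and $4t_{i_*}\le T$. Define
\[
\varsigma(t)=\min\{t_i^2,\ t-t_i,\ 2t_i-t\}\quad\text{on }[t_i,2t_i],\qquad\varsigma(t)=0\quad\text{elsewhere}.
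\]
Thus $\varsigma=t_i^2$ on the \emph{plateau} $I_i=[t_i+t_i^2,\,2t_i-t_i^2]$, whose length is at least $t_i/2$. Let $\omega(x)=c_N\int_0^x\sin^{2N}(\pi y)\,\mathrm dy$, normalized by $\omega(1)=1$, and set
\[
\Pi(s)=2^{N\omega(\log_4s)}\ \text{ for }s>0,\qquad\Pi(0)=0,\qquad\zeta_*=-\Pi\circ\varsigma .
\]
The function $\Pi(s)$ is $s^{N/2}$ times a smooth periodic function of $\log_4s$. Moreover $\Pi(t_i^2)=t_i^N$ and $\Pi'(t_i^2)=\Pi'(0)=0$. Hence $\zeta_*'$ is Lipschitz continuous, and
\begin{gather}
-Ct^N\le\zeta_*(t)\le0,\qquad|\zeta_*'(t)|\le Ct^{N-2},\qquad\zeta_*=0\ \text{ on }[2t_i,4t_i],\label{ref1}\\
\zeta_*=-t_i^N,\qquad-\Lambda'(\zeta_*)=c_\Lambda t_i^N,\qquad0\le\Lambda(\zeta_*)\le t_i^{L+p}\qquad\text{on }I_i .\label{ref2}
\end{gather}
Here $c_\Lambda=\pi/(N\log2)$ in the first case of \eqref{Lambda}, and $c_\Lambda=1$ in the second. We put
\[
\chi_*=\tfrac12+\zeta_*,\qquad z_*=\Lambda(\zeta_*),\qquad\teta_{s,*}=\gamma(z_*),\qquad\teta_*=w_*=1,\qquad\xi_*=0,\qquad\eeta_*=\mathbf 0 .
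\]

The product $\Lambda'(\zeta_*)\teta_{s,*}$ is Lipschitz continuous in time. Indeed, it equals $\varsigma^{N(1+2\nu)/2}$ times a periodic Lipschitz function of $\log_4\varsigma$. In the first case of \eqref{Lambda}, this uses that all zeros of $\sin(\pi\omega)$ have order $2N+1>p$. So, for $i_*$ large,
\[
A=\big(2-2\zeta_*'-2\Lambda'(\zeta_*)\teta_{s,*}\big)^{1/2}
\]
is a positive Lipschitz function of $t$. Let $B$ solve $B'+B=-2\chi_*A$ with $B(0)=0$.

Choose coordinates in which $\Gc\subset\{x_3=0\}$ and $\nn=\ee_3$ on $\Gc$. Take a smooth function $\varphi$ that equals $1$ near $\ol\Gamma_c$ and $0$ near $\ol\Gamma_1$, and define
\[
\uu_*=\varphi(x)\big((A(t)+x_3B(t))\ee_1-x_3\ee_3\big),\qquad\Sigma_*=\eps(\uu_*)+\eps(\partial_t\uu_*)+\mathbf 1 .
\]
On $\Gc$ we have $\uu_*=A\ee_1$ and $\Sigma_*\nn=\frac12(B+B')\ee_1=-\chi_*\uu_*$. Also $k(\chi_*)=0$. Therefore the starred functions solve \PP\ with the bounded data
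\begin{gather*}
h=-\dive\partial_t\uu_*,\qquad\mathbf f=-\dive\Sigma_*,\qquad\mathbf g=\Sigma_*\nn,\\
w_0=1,\qquad z_0=0,\qquad\uu_0=\uu_*(0),\qquad\chi_0=\tfrac12 .
\end{gather*}

\subsection{Upper bounds for perturbed solutions}

For large $n$, consider the solution given by Theorem~\ref{t1} for the same data, except that $z_0\equiv t_n^L$. We omit the index $n$. Tildes now denote differences from the starred solution, for example $\wt\zeta=\zeta-\zeta_*$ and $\wt\Lambda=\Lambda(\zeta)-\Lambda(\zeta_*)$. By Remark~\ref{r:closure}, the norms \eqref{class} are bounded uniformly in $n$. We work on an interval $[0,T_0]$. The time $T_0\le1$ will be decreased finitely many times. Neither $T_0$ nor the constants below depend on $n$.

The differences satisfy, with homogeneous Neumann conditions,
\begin{align}
\wt\zeta_t-\Delta\wt\zeta+\xi&=Y:=-\Lambda'(\zeta_*)\wt\teta_s-\big(\Lambda'(\zeta)-\Lambda'(\zeta_*)\big)\teta_s-\tfrac12(\uu+\uu_*)\cdot\wt\uu,\label{zetaeq}\\
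\wt z_t-\Delta\teta_s&=\wt\Lambda_t+Q,\qquad Q:=\zeta^+\big(1+\wt\teta-\teta_s\big).\label{zeq}
\end{align}
Note that $0\le\zeta^+\le|\wt\zeta|$ and $|\zeta|\le\frac12$. Since $\gamma$ is $\nu$-H\"older continuous, we have $\|\teta_s\|\le C\|z\|^\nu$ and $\|\wt\teta_s\|\le C\|\wt z\|^\nu$. Hence the quantities
\[
\mathsf Y(t)=\|Y\|_{L^\infty(0,t;H_c)},\qquad\mathsf Z(t)=\max_{[0,t]}\|\wt z\|
\]
are bounded uniformly in $n$.

\paragraph{Step 1.} The Neumann heat semigroup on $\Gc$ maps $L^2$ to $L^\infty$ with norm at most $Ct^{-1/2}$. So the solution $y$ of $y_t-\Delta y=Y$, $y(0)=0$, satisfies $\|y(t)\|_{L^\infty}\le Ct^{1/2}\mathsf Y(t)$. For $T_0$ small we get $0<\chi_*+y<1$. Then $\chi_*+y$ and $\chi$ solve the same monotone inclusion, with the same right-hand side and initial value. Hence $\wt\zeta=y$ and $\xi=0$ on $(0,T_0)$. Testing \eqref{zetaeq} by $\wt\zeta_t$ as well, we obtain
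\begin{equation}\label{up1}
\|\wt\zeta(t)\|_{L^\infty}\le Ct^{1/2}\mathsf Y(t),\qquad\|\wt\zeta(t)\|\le\int_0^t\|\wt\zeta_t\|\le t\,\mathsf Y(t).
\end{equation}

\paragraph{Step 2.} We test the difference of the equations \eqref{ent} by $(\wt\teta,0)$, and that of the equations \eqref{mom} by $\wt\uu_t$. We have $\langle\eeta,\uu_t\rangle=0$ by \eqref{chain}. Also $\langle\eeta,\partial_t\uu_*\rangle=0$, because $\partial_t\uu_*$ is tangential on $\Gc$. With $J(y)=j^*(y)-j^*(1)-(y-1)\ge0$, we get
\begin{multline*}
\ddt\Big(\int_\Omega J(w)+\frac12a(\wt\uu,\wt\uu)\Big)+\|\nabla\wt\teta\|^2+b(\wt\uu_t,\wt\uu_t)\\
\le-\int_{\Gc}\zeta^+(1-\teta_s)\wt\teta-\int_{\Gc}(\chi\wt\uu+\wt\zeta\uu_*)\cdot\wt\uu_t .
\end{multline*}
The right-hand side is at most $C(\|\wt\zeta\|_{L^\infty}+\|\wt\uu\|_{\WW})(\|\wt\teta\|_V+\|\wt\uu_t\|_{\WW})$. By \eqref{mean}, we have $\|\wt\teta\|_V\le C(\|\nabla\wt\teta\|+\|\wt\uu_t\|_{\WW}+\|\wt\uu\|_{\WW})$. Gronwall's lemma and \eqref{up1} thus give
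\begin{equation}\label{up2}
\|\wt\teta\|_{L^2(0,t;V)}+\|\wt\uu(t)\|_{\WW}\le C\|\wt\zeta\|_{L^2(0,t;L^\infty(\Gc))}\le Ct\,\mathsf Y(t).
\end{equation}
Inserting \eqref{up1} and \eqref{up2} in the definition of $Y$, we find
\begin{equation}\label{up3}
\|Y+\Lambda'(\zeta_*)\wt\teta_s\|_{L^\infty(0,t;H_c)}\le Ct^{1/2}\mathsf Y(t).
\end{equation}
For $T_0$ small, it follows that
\begin{equation}\label{up4}
\mathsf Y(t)\le Ct^N\mathsf Z(t)^\nu\le Ct^N,\qquad\|\zeta(t)\|_{L^\infty}\le Ct^N .
\end{equation}

\paragraph{Step 3.} From now on, $t_n\le t\le T_0$. Lemma~\ref{l:L2}, applied to \eqref{zeq}, gives
\begin{equation}\label{up5}
\mathsf Z(t)\le Ct^L+\int_0^t\big(\|\wt\Lambda_t\|+\|Q\|\big).
\end{equation}
We have $\wt\Lambda_t=\Lambda'(\zeta)\wt\zeta_t+(\Lambda'(\zeta)-\Lambda'(\zeta_*))\zeta_*'$. So \eqref{ref1}, \eqref{up1}, \eqref{up2} and \eqref{up4} yield
\begin{gather*}
\int_0^t\|\wt\Lambda_t\|\le Ct^N\mathsf Y(t),\qquad\int_0^t\|\zeta^+\|\le t^2\mathsf Y(t),\\
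\int_0^t\|Q-\zeta^+\|\le Ct^{3/2}\mathsf Y(t)\big(t^{1/2}\mathsf Y(t)+\|\teta_s\|_{L^\infty(0,t;H_c)}\big).
\end{gather*}
A first use of \eqref{up5} gives $\mathsf Z(t)\le Ct^N$. Hence $\|\teta_s\|_{L^\infty(0,t;H_c)}\le Ct^{N\nu}\le Ct$, and the last integral above is at most $Ct^{5/2}\mathsf Y(t)$. A second use of \eqref{up5} then gives
\[
\mathsf Z(t)\le Ct^L+Ct^2\mathsf Y(t)\le Ct^L+Ct^{N+2}\mathsf Z(t)^\nu .
\]
By Young's inequality and the definition of $L$, we conclude that
\begin{equation}\label{up6}
\begin{gathered}
\mathsf Z(t)\le Ct^L,\qquad\mathsf Y(t)\le Ct^{L-2},\\
\int_0^t\|Q\|\le Ct^L,\qquad\int_0^t\big(\|\wt\Lambda_t\|+\|Q-\zeta^+\|\big)\le Ct^{L+1/2}.
\end{gathered}
\end{equation}

\subsection{Lower bounds and conclusion of the proof}

Consider the nondecreasing function $\mathsf P(t)=t_n^L+\int_0^t\ol{\zeta^+}$. Taking spatial means in \eqref{zeq} and \eqref{zetaeq}, and using \eqref{up3} and \eqref{up6}, we obtain
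\begin{equation}\label{low1}
\ol{\wt z}(t)\ge\mathsf P(t)-Ct^{L+1/2},\qquad\ol{\wt\zeta}(t)\ge-\int_0^t\Lambda'(\zeta_*)\,\ol{\wt\teta_s}-Ct^{L-1/2}.
\end{equation}

Let $i\le n$ satisfy $4t_i\le T_0$, and let $t\in[2t_i,4t_i]$. We split the integral in \eqref{low1} into three parts.
\begin{itemize}
\item Where $\varsigma=0$, the integrand vanishes.
\item The ramps of $\varsigma$ in $[0,t]$ have total length at most $3t_i^2$. There the integrand is $O(t_i^{N+\nu L})$, so they contribute $O(t_i^L)$.
\item On each plateau in $[0,t]$, \eqref{ref2} gives $0<-\Lambda'(\zeta_*)\le c_\Lambda t_i^N$ and $\wt\teta_s\ge\teta_s-t_i^{\nu L+1}$. The subtracted term contributes $O(t_i^L)$ in total, and $\teta_s\ge0$.
\end{itemize}
Keeping only the plateau $I_i$, and recalling that $\zeta_*(t)=0$, we get
\begin{equation}\label{low2}
\ol\zeta(t)\ge c_\Lambda t_i^N\int_{I_i}\ol{\teta_s}-Ct_i^{L-1/2}\qquad\text{for }t\in[2t_i,4t_i].
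\end{equation}

On $I_i$, the function $z_*$ is constant, $\|z\|\le Ct_i^L$ and $\|\teta_s\|\le Ct_i^{\nu L}$. Testing \eqref{zeq} by $\teta_s$ on $I_i$, and using \eqref{chain} and \eqref{up6}, we find $\int_{I_i}\|\nabla\teta_s\|^2\le Ct_i^{(1+\nu)L}$. Since $(1+\nu)L=2\nu L+N+2$, it follows that $\int_{I_i}\|\nabla\teta_s\|\le Ct_i^{\nu L+2}$. Moreover, $\teta_s^p=z^+$ and $z\ge\wt z$ on $I_i$. The Sobolev--Poincar\'e inequality therefore gives
\[
\gamma\big(\,\ol{\wt z}\,\big)\le\big(\,\ol{\teta_s^p}\,\big)^{1/p}\le\ol{\teta_s}+C\|\nabla\teta_s\| .
\]
With \eqref{low1} and $|I_i|\ge t_i/2$, we deduce
\begin{equation}\label{low3}
\int_{I_i}\ol{\teta_s}\ge\frac{t_i}2\,\gamma\big(\mathsf P(t_i)-Ct_i^{L+1/2}\big)-Ct_i^{\nu L+2}.
\end{equation}

Fix $c_0\in(0,1]$ with $c_0^{1-\nu}\le c_\Lambda4^{-L-1}$. By \eqref{low2} and \eqref{low3}, there is an index $i_0$, independent of $n$, with the following property. If $i_0\le i\le n$ and $\mathsf P(t_i)\ge c_0t_i^L$, then
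\begin{equation}\label{low4}
\ol\zeta(t)\ge\frac{c_\Lambda}8\,c_0^\nu\,t_i^{L-1}\qquad\text{for }t\in[2t_i,4t_i].
\end{equation}
In turn, \eqref{low4} implies
\[
\mathsf P(t_{i-1})=\mathsf P(4t_i)\ge\frac{c_\Lambda}4\,c_0^\nu\,t_i^L\ge c_0\,t_{i-1}^L .
\]
Since $\mathsf P(t_n)\ge t_n^L$, downward induction shows that \eqref{low4} holds for all $i_0\le i\le n$.

Now let $n\to\infty$. By Remark~\ref{r:closure}, a subsequence of the perturbed solutions converges to a solution of \PP\ on $(0,T)$ with $z_0=0$, and the components $\chi$ converge in $C([0,T];H_c)$. The limit satisfies \eqref{low4} for every $i\ge i_0$. Thus $\ol\chi(2t_i)>\frac12=\chi_*(2t_i)$ for all $i\ge i_0$, although the two solutions have the same data.\qed

\appendix
\section{Appendix}

\begin{lemma}\label{l:E}
Condition \eqref{E} holds if and only if, for every $R$, the set of those $x$ for which $j^*(y)\le R$ for some $y\in\ell(x)$ is bounded.
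\end{lemma}
\begin{proof}
Assume \eqref{E}. Let $x_n>0$ increase strictly to $+\infty$, and let $y_n\in\ell(x_n)$. The sequence $y_n$ is nondecreasing; call its limit $y_*$. If $y_*=+\infty$, then $j^*(y_n)\ge x_1y_n-j(x_1)\to+\infty$. If $y_*$ is finite, the inequality $j^*(y)\ge j^*(y_n)+x_n(y-y_n)$ shows that $j^*=+\infty$ on $(y_*,\infty)$. Then $j^*(y_*)=+\infty$ by \eqref{E}, and $j^*(y_n)\to+\infty$ by lower semicontinuity. The case $x_n\to-\infty$ is symmetric.

Conversely, suppose that $\dom j^*$ contains one of its endpoints. Near that endpoint, $j^*$ is bounded on its domain, while the maximal monotone graph $\gamma$ is unbounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weight}]
\emph{A local cut-off.} Let $x_0\in\mathcal R\cap\dom\ell$, with $c,\eps$ as in \eqref{regular}. On $(x_0-2\eps,x_0+2\eps)$ the graph $\ell$ is strictly increasing. Choose nonnegative Lipschitz functions $g_-$ and $g_+$, compactly supported in the intersections of the interior of $\dom\ell$ with $(x_0-\eps,x_0)$ and $(x_0,x_0+\eps)$, respectively. Then $g_\pm\circ\gamma$ is single-valued, and we normalize its integral over $\ran\ell$ to be $1$. If one of the two intersections is empty, we take the corresponding function to be zero.

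Let $g=g_--g_+$. Let $\psi$ be the primitive of $g\circ\gamma$ that equals $1$ on $\ell(x_0)$, extended by continuity to the closure of $\ran\ell$. Then $0\le\psi\le1$, and $\psi=1$ on $\ell(U)$ for a neighbourhood $U$ of $x_0$. Moreover, $\psi(y)=0$ if $y\in\ell(x)$ and $|x-x_0|\ge\eps$. We check \eqref{rho3} and \eqref{rho2} for $\psi(z_1)$.

\emph{Ad \eqref{rho3}.} Let $y_i\in\ell(x_i)$ and $\psi(y_1)\ne0$, so that $|x_1-x_0|<\eps$. Put $M=(x_1-x_2)(y_1-y_2)$. If $|x_1-x_2|\le\eps$, then \eqref{regular} gives $c|x_1-x_2|^2\le M$. Otherwise, apply \eqref{regular} to $x_1$ and to the point between $x_1$ and $x_2$ at distance $\eps$ from $x_1$. By monotonicity, $|y_1-y_2|\ge c\eps$, and so $c\eps|x_1-x_2|\le M$. In all cases
\[
\psi(y_1)|x_1-x_2|\le C\big(M^{1/2}+M\big).
\]
Integration over $\Gc$ gives \eqref{rho3}.

\emph{Ad \eqref{rho2}.} Write $g=g_1-g_2$, where $g_1,g_2$ are nondecreasing Lipschitz functions that are locally constant outside the support of $g$. Extend $g_i\circ\gamma$ from $\ran\ell$ to a bounded nondecreasing function on $\R$, and let $\psi_i$ be a primitive. Then $\psi_i$ is convex and Lipschitz, and $g_i(x)\in\partial\psi_i(y)$ whenever $y\in\ell(x)$. Up to a constant, $\psi=\psi_1-\psi_2$ on the closure of $\ran\ell$, where $z_1(t)$ takes its values for every $t$.

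For $v\in V_c\cap L^\infty(\Gc)$, we apply \eqref{chain} to the four functionals $y\mapsto\int_{\Gc}\psi_i(y)v^\pm$. This gives, for all $\tau\le t$,
\[
\big(\psi(z_1(t))-\psi(z_1(\tau)),v\big)=\int_\tau^t\langle\partial_tz_1,g(\teta_{s,1})v\rangle .
\]
Since $\|g(\teta_{s,1})v\|_{V_c}\le C(1+\|\teta_{s,1}\|_{V_c})(\|v\|_{V_c}+\|v\|_{L^\infty})$, we obtain \eqref{rho2} with $m_\rho=C\|\partial_tz_1\|_{V_c'}(1+\|\teta_{s,1}\|_{V_c})\in L^1(0,T)$.

\emph{Ad \eqref{rho1}.} Countably many of the neighbourhoods $U$ cover $\mathcal R\cap\dom\ell$. So, by \eqref{nondeg}, for each $t$ either $\int_{\Gc}k(\chi_1(t))>0$, or $\int_{\Gc}\psi(z_1(t))>0$ for one of the functions $\psi$ constructed above. These integrals are continuous in $t$. By compactness of $[0,T]$, finitely many functions $\psi$ suffice. We let $\rho$ be the sum of the corresponding functions $\psi(z_1)$.
\end{proof}

\begin{lemma}\label{l:L2}
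Let $j$ be given by \eqref{power}. Let $z\in H^1(0,T;V_c')\cap L^\infty(0,T;H_c)$ and $\teta_s=\gamma(z)\in L^2(0,T;V_c)$. Let $z_*\in H^1(0,T)$ be constant in space. Suppose that $\wt z=z-z_*$ satisfies $\wt z_t-\Delta\teta_s=f\in L^1(0,T;H_c)$, weakly and with the homogeneous Neumann condition. Then
\[
\|\wt z(t)\|\le\|\wt z(0)\|+\int_0^t\|f\| .
\]
\end{lemma}
\begin{proof}
The Neumann resolvent $R_\tau=(I-\tau\Delta)^{-1}$, $\tau>0$, preserves positivity, constants and integrals. By convexity and Jensen's inequality,
\[
(\nabla\teta_s,\nabla R_\tau\wt z)=\frac1\tau(\teta_s,z-R_\tau z)\ge\frac1\tau\int_{\Gc}\big(j^*(z)-j^*(R_\tau z)\big)\ge0 .
\]
Testing the equation by $R_\tau\wt z$ therefore gives
\[
\frac12\ddt(R_\tau\wt z,\wt z)\le\|f\|\,(R_\tau\wt z,\wt z)^{1/2}.
\]
We integrate this inequality and let $\tau\searrow0$.
\end{proof}

\end{document}
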